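\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[fleqn,leqno]{amsmath}
\usepackage{amssymb,amsthm,mathrsfs}
\usepackage{fullpage,parskip,tikz-cd}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\order[1]{\mathscr{#1}}
\newcommand\stack[1]{\mathcal{#1}}
\newcommand\field{\mathbf{k}}
\newcommand\rt{{\mathrm{root}}}
\newcommand\can{{\mathrm{can}}}
\DeclareMathOperator\coh{coh}
\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\gldim{gl\,dim}
\DeclareMathOperator\Spec{Spec}
\DeclareMathOperator\relSpec{\underline{Spec}}
\DeclareMathOperator\ZZ{Z}

\title{A short proof of the restriction theorem for central curves}
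\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  A tame order of global dimension~2 on a surface has the same module category as an Azumaya algebra on a stacky surface. Baumann--Belmans--van Garderen proved that this remains true after restricting both sides to a curve. We deduce their theorem from the equivalence on the surface by a short formal argument, which uses no local models and applies to every closed subscheme of a normal surface. We also give a direct proof of the equivalence on the surface in characteristic~0, by showing that an averaging idempotent is full. This proof works after any base change of finite type.
\end{abstract}

\tableofcontents

\section{Introduction}
The ramification of an order can often be traded for the stabilizers of a stack. For curves this goes back to Chan--Ingalls \cite{CI}, who matched hereditary orders with smooth stacky curves. For surfaces, Faber--Ingalls--Okawa--Satriano \cite{FIOS} globalized a construction of Reiten--Van den Bergh \cite{RVdB} to pass from
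\begin{enumerate}
  \item a tame order~$\order{A}$ of global dimension~2 on a normal surface~$S$, to
  \item an Azumaya algebra~$\order{A}_\can$ on a smooth Deligne--Mumford stack~$\stack{S}_\can$ with coarse moduli space~$S$,
\end{enumerate}
without changing the category of coherent modules. Following \cite{BBG} we call this equivalence the \emph{dictionary}.

\paragraph{Restricting the dictionary}
Baumann--Belmans--van Garderen study noncommutative conics and cubics by restricting the dictionary to a curve in~$S$, which they call a central curve. Their main theorem \cite[Theorem~14]{BBG} is the following statement for~$S$ smooth and~$C$ a curve.

\begin{alphatheorem}
  \label{theorem:A}
  Let~$S$ be a normal quasiprojective surface carrying a tame order~$\order{A}$ of global dimension~2. For every closed subscheme~$C\subset S$, pushforward along~$\stack{C}_\can=\stack{S}_\can\times_SC\to C$ is an equivalence
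  \begin{equation}
    \coh(\stack{C}_\can,\order{A}_\can|_{\stack{C}_\can})\simeq\coh(C,\order{A}|_C).
  \end{equation}
\end{alphatheorem}

The full statement in loc.~cit.~also involves an intermediate root stack and two isomorphisms of sheaves of algebras. All of this is included in Theorem~\ref{theorem:restriction}.

The only earlier proof we know is the one in \cite[\S3.1]{BBG}, which revisits the proof of the dictionary. It treats the root stack using graded Rees algebras. It treats the canonical stack using complete local quotient presentations and an isomorphism between a skew group ring and an endomorphism ring. The algebras are compared separately, for the canonical stack by means of the long exact Ext sequence attached to a local equation of~$C$.

We replace these steps by two observations.
\begin{enumerate}
  \item The functors in the dictionary are a pushforward and a pullback, so both preserve the property of being annihilated by the ideal of~$C$.
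  \item The comparison maps between the algebras are units of adjunctions, so they are invertible once the equivalences are known.
\end{enumerate}
The idea of comparing subcategories of annihilated modules comes from \cite[Lemma~16 and Proposition~17]{BBG}, where it is applied to the complete local model of the canonical stack. What we add is that it works globally, without any model, and that it then proves the whole theorem.

\paragraph{A direct proof of the dictionary}
The proof of Theorem~\ref{theorem:A} takes the dictionary as its input, as does the proof in \cite{BBG}. This input also has a short proof, which we include. It gives the following.

\begin{alphatheorem}
  \label{theorem:B}
  Theorem~\ref{theorem:A} remains true when the closed immersion~$C\to S$ is replaced by an arbitrary morphism of schemes~$S'\to S$ of finite type.
\end{alphatheorem}

See Theorem~\ref{theorem:base-change} for the full statement. Its proof uses the construction of the stacks in \cite{FIOS}, which is needed to state the result, but none of the equivalences in op.~cit. The case~$S'=S$ is the dictionary, and the case~$S'=C$ gives a second proof of Theorem~\ref{theorem:A}. \'Etale-locally the dictionary says that an averaging idempotent~$e$ satisfies an identity~$1=\sum a_ieb_i$, and such an identity survives every base change.

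The ingredients of this argument are classical. In codimension~1 we use Dade's argument for strongly graded rings \cite{Dade}. To cross the remaining points we use that reflexive modules are projective in global dimension~2, in the spirit of Auslander's proof of purity \cite{Auslander}. The closest precedents are the complete local Morita equivalences of \cite[Chapter~5]{RVdB} and \cite[\S2]{FIOS}. The latter use Hopf--Galois theory and also cover characteristic~$p\geq7$, which we do not treat. Related equivalences are given by Abdelgadir--Chan \cite[Proposition~2.3]{AC} for stacks with a generating sheaf, and by De Deyn \cite{DeDeyn} for terminal orders with simple normal crossing ramification.

\paragraph{Notation and conventions}
The ground field~$\field$ is algebraically closed and has characteristic~0. Surfaces are connected, and modules are right modules. An order on~$S$ is a coherent torsion-free~$\mathcal{O}_S$-algebra whose generic fiber is central simple over~$\field(S)$. It is \emph{tame} if it is reflexive, and hereditary at the points of codimension~1. Its global dimension is the supremum of the global dimensions of its rings of sections over affine opens, or equivalently of its stalks.

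\section{The dictionary between orders and stacks}
\label{section:dictionary}
We fix the functors in Section~\ref{subsection:functors}, and the stacks to which they are applied in Section~\ref{subsection:construction}.

\subsection{Pushforward and pullback}
\label{subsection:functors}
Consider pairs~$(\stack{X},\order{R})$ consisting of a Deligne--Mumford stack of finite type over~$\field$ and a coherent~$\mathcal{O}_{\stack{X}}$-algebra. By a morphism~$f\colon(\stack{X},\order{R})\to(\stack{Y},\order{Q})$ we mean a proper morphism of stacks together with a homomorphism of~$\mathcal{O}_{\stack{X}}$-algebras~$f^*\order{Q}\to\order{R}$. The pushforward
\begin{equation}
  f_*\colon\coh(\stack{X},\order{R})\to\coh(\stack{Y},\order{Q})
  \qquad\text{has the left adjoint}\qquad
  f^\natural=f^*(-)\otimes_{f^*\order{Q}}\order{R}.
\end{equation}

\begin{definition}
  We call~$f$ a \emph{Morita morphism} if~$f_*$ is an equivalence.
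\end{definition}

This happens if and only if the unit and the counit of the adjunction are invertible, and then~$f^\natural$ is a quasi-inverse of~$f_*$. Since~$f^\natural\order{Q}=\order{R}$, the unit at the module~$\order{Q}$ is the algebra homomorphism~$\order{Q}\to f_*\order{R}$ adjoint to~$f^*\order{Q}\to\order{R}$. Every Morita morphism therefore induces an isomorphism of algebras
\begin{equation}
  \label{equation:unit}
  \order{Q}\xrightarrow{\ \sim\ }f_*\order{R}.
\end{equation}

\subsection{Tame orders and stacky surfaces}
\label{subsection:construction}
From now on~$S$ is a normal quasiprojective surface and~$\order{A}$ is a tame order of global dimension~2 on~$S$. The construction of \cite{FIOS} produces morphisms
\begin{equation}
  \label{equation:tower}
  (\stack{S}_\can,\order{A}_\can)\xrightarrow{\ c\ }(\stack{S}_\rt,\order{A}_\rt)\xrightarrow{\ r\ }(S,\order{A}),
\end{equation}
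and the dictionary is the following result from \cite[\S4]{FIOS}. We reprove it in Section~\ref{section:direct}.

\begin{theorem}[Faber--Ingalls--Okawa--Satriano]
  \label{theorem:dictionary}
  Both~$r$ and~$c$ are Morita morphisms.
\end{theorem}

The remainder of this subsection recalls the definition of \eqref{equation:tower}. It is not needed in Section~\ref{section:restriction}.

\paragraph{The root stack}
The bimodule~$\omega_{\order{A}}=\mathcal{H}om_S(\order{A},\omega_S)$ is invertible at every point of codimension~1, where it is isomorphic to a power of the radical of a hereditary order \cite[Remark~2.12]{FIOS}. Its reflexive powers form a graded algebra, whose center defines the root stack:
\begin{equation}
  \widetilde{\order{A}}=\bigoplus_{n\in\mathbb{Z}}\omega_{\order{A}}^{(-n)},
  \qquad
  \stack{S}_\rt=[\relSpec_S\ZZ(\widetilde{\order{A}})/\mathbb{G}_{\mathrm{m}}].
\end{equation}
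The algebra~$\order{A}_\rt$ is the sheaf on this quotient defined by~$\widetilde{\order{A}}$. Thus quasicoherent~$\order{A}_\rt$-modules are graded quasicoherent~$\widetilde{\order{A}}$-modules, and~$r_*$ takes the part of degree~0.

\paragraph{The canonical stack}
The stack~$\stack{S}_\rt$ has quotient singularities, and~$c$ is its canonical stack in the sense of \cite{Vistoli}. One sets~$\order{A}_\can=(c^*\order{A}_\rt)^{\vee\vee}$. Besides these definitions, we will use only the following features of the construction in \cite{FIOS}.
\begin{itemize}
  \item Both stacks are normal separated Deligne--Mumford surfaces of finite type, with coarse moduli space~$S$.
  \item The algebras~$\order{A}_\rt$ and~$\order{A}_\can$ are coherent and reflexive.
  \item The morphism~$c$ is an isomorphism of pairs away from finitely many closed points of~$S$.
\end{itemize}

\section{Restricting to central curves}
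\label{section:restriction}
In this section we prove Theorem~\ref{theorem:A}. For a closed subscheme~$C\subset S$ form the cartesian squares
\begin{equation}
  \begin{tikzcd}
    \stack{C}_\can \arrow[r, "c_C"] \arrow[d, hook] & \stack{C}_\rt \arrow[r, "r_C"] \arrow[d, hook] & C \arrow[d, hook] \\
    \stack{S}_\can \arrow[r, "c"] & \stack{S}_\rt \arrow[r, "r"] & S
  \end{tikzcd}
\end{equation}
and write~$\order{B}_\can$, $\order{B}_\rt$, resp.~$\order{B}$ for the restrictions of~$\order{A}_\can$, $\order{A}_\rt$, resp.~$\order{A}$ to the top row.

\begin{theorem}
  \label{theorem:restriction}
  For every closed subscheme~$C\subset S$ the functors
  \begin{equation}
    \coh(\stack{C}_\can,\order{B}_\can)\xrightarrow{\ c_{C,*}\ }\coh(\stack{C}_\rt,\order{B}_\rt)\xrightarrow{\ r_{C,*}\ }\coh(C,\order{B})
  \end{equation}
  are equivalences, with quasi-inverses~$c_C^\natural$ and~$r_C^\natural$. The natural maps~$\order{B}_\rt\to c_{C,*}\order{B}_\can$ and~$\order{B}\to r_{C,*}\order{B}_\rt$ are isomorphisms of algebras.
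\end{theorem}

One proposition handles both squares.

\begin{proposition}
  \label{proposition:closed}
  Let~$f\colon(\stack{X},\order{R})\to(\stack{Y},\order{Q})$ be a Morita morphism, let~$\stack{Z}\subset\stack{Y}$ be a closed substack, and put~$\stack{W}=\stack{X}\times_{\stack{Y}}\stack{Z}$. Then~$f_{\stack{Z}}\colon(\stack{W},\order{R}|_{\stack{W}})\to(\stack{Z},\order{Q}|_{\stack{Z}})$ is a Morita morphism.
\end{proposition}

\begin{proof}
  Let~$\mathcal{I}$ be the ideal of~$\stack{Z}$, so that~$\mathcal{I}\mathcal{O}_{\stack{X}}$ is the ideal of~$\stack{W}$. A module over a quotient ring is the same as a module annihilated by the ideal. Applied on \'etale charts, this shows that pushforward along the two closed immersions gives identifications with full subcategories
  \begin{equation}
    \begin{aligned}
      \coh(\stack{Z},\order{Q}|_{\stack{Z}})&=\{\mathcal{M}\in\coh(\stack{Y},\order{Q})\mid\mathcal{M}\cdot\mathcal{I}=0\},\\
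      \coh(\stack{W},\order{R}|_{\stack{W}})&=\{\mathcal{N}\in\coh(\stack{X},\order{R})\mid\mathcal{N}\cdot\mathcal{I}\mathcal{O}_{\stack{X}}=0\}.
    \end{aligned}
  \end{equation}
  As pushforwards compose, $f_{\stack{Z},*}$ becomes the restriction of~$f_*$.

  Let~$a$ be a local section of~$\mathcal{I}$. It acts on~$f_*\mathcal{N}$ through the action of~$f^*a$ on~$\mathcal{N}$, so~$f_*$ maps the second subcategory into the first. Since~$f^*a$ is central in~$\order{R}$, we have~$(m\otimes b)\cdot f^*a=ma\otimes b$ in~$f^\natural\mathcal{M}$, so~$f^\natural$ maps the first subcategory into the second. The quasi-inverse equivalences~$f_*$ and~$f^\natural$ therefore restrict to quasi-inverse equivalences between these full subcategories.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:restriction}]
  By Theorem~\ref{theorem:dictionary} we can apply Proposition~\ref{proposition:closed} to~$r$ and~$C\subset S$, and to~$c$ and~$\stack{C}_\rt\subset\stack{S}_\rt$. Hence~$r_C$ and~$c_C$ are Morita morphisms. The isomorphisms of algebras are instances of \eqref{equation:unit}.
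\end{proof}

\section{A direct proof of the dictionary}
\label{section:direct}
We now prove Theorem~\ref{theorem:B} in the following form, without using Theorem~\ref{theorem:dictionary} or Section~\ref{section:restriction}.

\begin{theorem}
  \label{theorem:base-change}
  Let~$S'\to S$ be a morphism of schemes of finite type, and let
  \begin{equation}
    (\stack{S}'_\can,\order{A}'_\can)\xrightarrow{\ c'\ }(\stack{S}'_\rt,\order{A}'_\rt)\xrightarrow{\ r'\ }(S',\order{A}')
  \end{equation}
  be the pullback of \eqref{equation:tower}. Then~$r'$ and~$c'$ are Morita morphisms.
\end{theorem}

The algebra is done in Section~\ref{subsection:idempotents}. It is applied to both stacks at once in Section~\ref{subsection:averaging}.

\subsection{Full idempotents}
\label{subsection:idempotents}
An idempotent~$e$ of a ring~$D$ is \emph{full} if~$DeD=D$. The first lemma is standard Morita theory.

\begin{lemma}
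  \label{lemma:morita}
  If~$e$ is full, then multiplication~$Me\otimes_{eDe}eD\to M$ is bijective for every~$D$-module~$M$, and~$M\mapsto Me$ is an equivalence from~$D$-modules to~$eDe$-modules with quasi-inverse~$-\otimes_{eDe}eD$.
\end{lemma}

\begin{proof}
  Write~$1=\sum a_ieb_i$. Then~$m\mapsto\sum ma_ie\otimes eb_i$ is inverse to multiplication. In the other direction, $(N\otimes_{eDe}eD)e=N$ for every~$eDe$-module~$N$.
\end{proof}

The second lemma says when fullness can be tested in codimension~1. Recall that on a normal surface a coherent sheaf is reflexive if and only if it is maximal Cohen--Macaulay, and that a map of reflexive sheaves is invertible as soon as it is invertible in codimension~1.

\begin{lemma}
  \label{lemma:purity}
  Let~$\Spec R$ be a normal surface, let~$D$ be a finite~$R$-algebra which is reflexive as an~$R$-module, and let~$e\in D$ be an idempotent with~$\gldim eDe\leq2$. If~$e$ is full in~$D_{\mathfrak{p}}$ for all primes~$\mathfrak{p}\subset R$ of height~1, then~$e$ is full in~$D$.
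\end{lemma}

\begin{proof}
  Put~$\Lambda=eDe$ and~$P=De$. The~$R$-modules~$P$ and~$eD$ are summands of~$D$, hence reflexive.

  We claim that~$P$ is projective over~$\Lambda$. To check this, localize at a maximal ideal of~$R$ and choose a~$P$-regular sequence~$x,y$ in it. For a finitely generated~$\Lambda$-module~$N$ there are exact sequences of finitely generated~$R$-modules
  \begin{equation}
    \begin{aligned}
      &\Ext^2_\Lambda(P/xP,N)\xrightarrow{\ y\ }\Ext^2_\Lambda(P/xP,N)\to\Ext^3_\Lambda(P/(x,y)P,N)=0,\\
      &\Ext^1_\Lambda(P,N)\xrightarrow{\ x\ }\Ext^1_\Lambda(P,N)\to\Ext^2_\Lambda(P/xP,N).
    \end{aligned}
  \end{equation}
  Nakayama's lemma, applied to each in turn, gives~$\Ext^1_\Lambda(P,N)=0$. This proves the claim.

  Consequently~$De\otimes_\Lambda eD$ is a summand of some~$(eD)^{\oplus n}$, so it is reflexive. The multiplication map~$De\otimes_\Lambda eD\to D$ is bijective in codimension~1 by Lemma~\ref{lemma:morita}, hence bijective. Its image is~$DeD$.
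\end{proof}

\begin{remark}
  The hypothesis on the global dimension cannot be dropped. Let~$\{\pm1\}$ act on~$\field[x,y]$ by scaling the variables, and let~$e$ be the averaging idempotent of~$D=\field[x,y]*\{\pm1\}$. Then~$R=eDe$ is the coordinate ring of a quadric cone and~$e$ is full away from the vertex, but~$e$ annihilates the sign representation at the vertex.
\end{remark}

\subsection{The averaging idempotent}
\label{subsection:averaging}
Let~$\pi\colon(\stack{X},\order{R})\to(S,\order{A})$ denote either~$r$ or~$r\circ c$. By \cite[Lemma~2.2.3]{AV}, a separated Deligne--Mumford stack is, \'etale-locally on its coarse moduli space, the quotient stack of a scheme by a finite group. So~$S$ has an \'etale cover by connected affine \emph{charts}~$\Spec R$, each mapping into an affine open~$\Spec R_0\subset S$, such that
\begin{equation}
  \stack{X}\times_S\Spec R=[U/G]
\end{equation}
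with~$G$ finite. The scheme~$U$ is proper and quasifinite over~$R$, so~$U=\Spec T$ for a finite~$R$-algebra~$T$. It is \'etale over~$\stack{X}$, hence normal of pure dimension~2.

On a chart, $\order{A}$ is given by an~$R$-algebra~$\Lambda$, and~$\order{R}$ by a~$G$-equivariant~$T$-algebra~$\Gamma$. Consider the skew group ring and its averaging idempotent
\begin{equation}
  D=\Gamma*G,\qquad e=\frac{1}{|G|}\sum_{g\in G}g.
\end{equation}
Quasicoherent~$\order{R}$-modules over the chart are equivariant~$\Gamma$-modules, that is, $D$-modules. The functor~$\pi_*$ is~$M\mapsto M^G=Me$, and the map~$\order{A}\to\pi_*\order{R}$ is~$\Lambda\to\Gamma^G\cong eDe$, $\lambda\mapsto\lambda e$. The same description holds after any base change~$R\to R'$, with~$T$, $\Gamma$, $D$ and~$\Lambda$ tensored with~$R'$.

\begin{proposition}
  \label{proposition:full}
  The map~$\Lambda\to eDe$ is an isomorphism, and~$e$ is full in~$D$.
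\end{proposition}

\begin{proof}
  The module~$\Gamma$ is maximal Cohen--Macaulay over~$T$, hence over~$R$. So~$D$ and its summand~$eDe$ are reflexive over~$R$. So is~$\Lambda$, because~$\order{A}$ is tame.

  Let~$\mathfrak{p}\subset R$ have height~1. It lies over a point of codimension~1 of~$S$, so over~$R_{\mathfrak{p}}$ the morphism~$c$ is an isomorphism. For either choice of~$\pi$, the category of~$D_{\mathfrak{p}}$-modules is therefore that of graded modules over the pullback~$\widetilde{\Lambda}$ of~$\widetilde{\order{A}}$ to~$R_{\mathfrak{p}}$, and~$M\mapsto Me$ corresponds to taking the part of degree~0. As~$\widetilde{\Lambda}_0=\Lambda_{\mathfrak{p}}$, the map~$\Lambda\to eDe$ is bijective at every such~$\mathfrak{p}$, hence bijective.

  Since~$\omega_{\order{A}}$ is invertible in codimension~1, we have~$\widetilde{\Lambda}_{-n}\widetilde{\Lambda}_n=\widetilde{\Lambda}_0$ for all~$n$. A graded module~$N$ with~$N_0=0$ is thus zero, because
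  \begin{equation}
    N_n=N_n\widetilde{\Lambda}_{-n}\widetilde{\Lambda}_n\subset N_0\widetilde{\Lambda}_n=0.
  \end{equation}
  In other words, a~$D_{\mathfrak{p}}$-module~$M$ with~$Me=0$ is zero. Taking~$M=D_{\mathfrak{p}}/D_{\mathfrak{p}}eD_{\mathfrak{p}}$ shows that~$e$ is full in~$D_{\mathfrak{p}}$.

  To conclude by Lemma~\ref{lemma:purity} we need~$\gldim\Lambda\leq2$. Write~$\Lambda=\Lambda_0\otimes_{R_0}R$ with~$\Lambda_0=\order{A}(\Spec R_0)$. As~$R$ is \'etale over~$R_0$, multiplication~$R\otimes_{R_0}R\to R$ splits as a map of bimodules, so every~$\Lambda$-module~$M$ is a summand of~$M\otimes_{R_0}R$. The latter has projective dimension at most~2, as one sees by tensoring a projective~$\Lambda_0$-resolution of~$M$ of length at most~2 with the flat~$R_0$-algebra~$R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:base-change}]
  Let~$\pi'$ be the pullback of~$\pi$ to~$S'$. The functors~$\pi'_*$ and~$(\pi')^\natural$, together with their unit and counit, commute with \'etale base change on~$S'$. To prove that~$\pi'$ is a Morita morphism we may therefore assume that~$S'=\Spec R'$, and that~$S'\to S$ factors through a chart~$\Spec R$.

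  Put~$D'=D\otimes_RR'$. By Proposition~\ref{proposition:full} there is an identity~$1=\sum a_ieb_i$ in~$D$, and its image in~$D'$ shows that~$e$ is full in~$D'$. Moreover~$eDe$ is the image of the~$R$-linear projector~$d\mapsto ede$, so
  \begin{equation}
    eD'e=eDe\otimes_RR'=\Lambda\otimes_RR'.
  \end{equation}
  Both functors in Lemma~\ref{lemma:morita} preserve finite generation over~$R'$, so~$\pi'_*$ is an equivalence.

  We have shown that~$r'_*$ and~$r'_*\circ c'_*$ are equivalences. It follows that~$c'_*$ is one too.
\end{proof}

\end{document}
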